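\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{Colorings avoiding repetitions in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\k{e}bski et al.\ proved that $\R^d$ has a $2$-coloring in which the colors
of collinear points at unit spacing never form more than $r(d)$ consecutive
identical blocks.  We show that the dependence on $d$ can be removed: one
explicit $2$-coloring avoids all exponents greater than $6$, in every
dimension.  The best previous result for the plane avoided $33$rd powers.
With $3$, $4$, $5$, and $6$ colors we avoid all exponents greater than $4$,
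$3$, $5/2$, and $2$, respectively.  The last exponent cannot be lowered with
any fixed number of colors.  We also show that the number of colors needed to
avoid squares is within a factor of $6$ of the chromatic number of $\R^d$,
and we determine which doubled patterns can be avoided with a number of colors
independent of $d$.
\end{abstract}

\section{Introduction}

Thue \cite{Thu06} showed that the integers can be colored with three colors
so that no two adjacent blocks are colored alike.  The same question can be
asked of a Euclidean space, where one reads the colors along every sequence
of collinear points at unit spacing.  In this paper we show that two colors
suffice to bound the exponents of all repetitions on all such sequences by an
absolute constant, whatever the dimension.

Grytczuk, Kosi\'nski, and Zmarz \cite{GKZ16} introduced the Euclidean problem
as an analogue of the Hadwiger--Nelson problem.  They avoided squares in the
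plane with $36$ colors, and Wenus and W\k{e}sek \cite{WW16} reduced this
number to $18$.  D\k{e}bski, Grytczuk, Nayar, Pastwa, Sok\'o\l, Tuczy\'nski,
Wenus, and W\k{e}sek \cite{DGN20} instead fixed the number of colors.  Using
the probabilistic method, they proved that for each $d$ there is a
$2$-coloring of $\R^d$ with no more than $r(d)$ consecutive identical blocks,
and that $43$rd powers can be avoided in the plane.  Barsse, Gon\c{c}alves,
and Rosenfeld \cite{BGR23} lowered $43$ to $33$, and avoided $18$th powers in
the plane with three colors.  These results leave open whether the exponent
must grow with the dimension.  We replace $33$ by $7$ and $18$ by $5$, in all
dimensions at once (Theorem~\ref{main}).

For repetitions of a single letter, bounds independent of the dimension are
classical.  Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus
\cite{EGM73} showed that $2$, $3$, and $4$ colors suffice to avoid $6$, $4$,
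and $3$ collinear points of one color at unit spacing, respectively.  Their
colorings are \emph{spherical}, meaning that the color of $x$ depends only on
$|x|$; see \cite{CW23,CMY24} for later uses of this idea.  Their $2$-coloring,
for example, is
\[
x \mapsto \lfloor |x|^2/6 \rfloor \bmod 2.
\]
It is periodic on the integer points of a coordinate axis, so it contains
powers of every exponent.  Our colorings have the same form, with a quadratic
irrational in place of $1/6$.

As in Carpi's work on the integer lattice \cite{Car88}, we first prove
avoidance results for a family of one-dimensional words, and then color the
space so that every line is governed by a word of the family.  Our family
consists of codings of quadratic polynomials modulo $1$.  Boshernitzan and
Damanik \cite{BD08} studied repetitions of large period in such codings, and
the idea that a badly approximable leading coefficient obstructs them appears
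in their work.  Here we need explicit bounds that hold for every period and
all lower-order coefficients.  Most of the difficulty lies in the binary case.

Squares themselves cannot be avoided with a bounded number of colors, since
the chromatic number of $\R^d$ is unbounded.  We show that, up to a factor of
$6$, this is the only obstruction (Theorem~\ref{chromatic}).  More general
patterns were considered in \cite{DGN20,WW16}.  With the help of a theorem of
K\v{r}\'{\i}\v{z} \cite{Kri91}, we find exactly which doubled patterns are
avoidable in all dimensions with a bounded number of colors
(Theorem~\ref{doubled}).

\section{Definitions and notation}

Our infinite words ${\bf w} = (w_n)_{n \in \Z}$ are two-sided, and a
\emph{subword} is a finite block of consecutive letters.  For $m,L \geq 1$, we
say that ${\bf w}$ has a \emph{repetition of period $m$ and excess $L$} if
\[
w_n = w_{n+m}
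\]
for $L$ consecutive values of $n$.  The \emph{exponent} of the repetition is
$1 + L/m$.  A \emph{square} is a repetition with $L = m$.  A word is
\emph{$r$-power-free} if all its repetitions have exponent less than $r$, and
\emph{$r^+$-power-free} if they all have exponent at most $r$.  When $r = 2$
these properties are called \emph{squarefree} and \emph{overlapfree}.

Let $E$ be a real inner product space, of finite or infinite dimension, and
let $c$ be a coloring of $E$.  A \emph{line} of $c$ is a word
\[
(c(x+nv))_{n \in \Z},
\]
where $x,v \in E$ and $|v| = 1$.

For a real number $z$, we write $\{z\}$ for its fractional part and
$\langle z \rangle$ for the number in $[-1/2,1/2)$ congruent to $z$ modulo
$1$.  Thus $\|z\| = |\langle z \rangle|$ is the distance from $z$ to the
nearest integer.  Congruences are modulo $1$ unless another modulus is shown.
Throughout the paper,
\[
\tau = \frac{3-\sqrt5}{2} = 0.381966\ldots, \quad
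\sigma = \frac{\tau}{2} = 0.190983\ldots, \quad
\rho = \frac{9-\sqrt5}{38} = 0.177998\ldots.
\]

\section{Quadratic words}

Let $k \geq 2$ be an integer and let $\alpha$ be irrational.  A
\emph{quadratic word of type $(k,\alpha)$} is a word ${\bf w}$ over
$\{0,\ldots,k-1\}$ given by
\[
w_n = \lfloor k\theta_n \rfloor \bmod k, \qquad
\theta_n = \frac{\alpha}{2}n^2 + \beta n + \gamma,
\]
where $\beta$ and $\gamma$ are arbitrary real numbers.  Put
$u_n = \{k\theta_n\}/k$, so that
\[
0 \leq u_n < 1/k \qquad\text{and}\qquad \theta_n \equiv w_n/k + u_n.
\]

A shift of ${\bf w}$ is a quadratic word of the same type.  When ${\bf w}$ has
a repetition of period $m$ and excess $L$, we shall therefore always assume
that $w_n = w_{n+m}$ for $0 \leq n < L$.  For these $n$ we define
\[
D_n = u_{n+m} - u_n.
\]
Then $D_n \equiv \theta_{n+m} - \theta_n$, and hence
\begin{equation}
\label{diff}
|D_n| < 1/k \qquad\text{and}\qquad D_n \equiv D_0 + nm\alpha
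\qquad (0 \leq n < L).
\end{equation}

\begin{lemma}
\label{linear}
Suppose that a quadratic word of type $(k,\alpha)$ has a repetition of period
$m$ and excess $L$, and that $\|m\alpha\| \leq 1 - 2/k$, as is always the case
when $k \geq 4$.  Then
\begin{itemize}
\item[(a)] $(L-1)\|m\alpha\| < 2/k$; and
\item[(b)] if $L \geq 3m+1$, then $m\|m\alpha\| < 1/(2k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e = \langle m\alpha \rangle$.  By (\ref{diff}), each difference
$D_{n+1} - D_n$ is congruent to $e$ and has absolute value less than $2/k$.
Every number congruent to $e$, other than $e$ itself, has absolute value at
least $1 - |e| \geq 2/k$.  Thus $D_n = D_0 + ne$ for $0 \leq n < L$.  Part~(a)
follows from $|D_{L-1} - D_0| < 2/k$.  For part~(b), observe that
\[
4me = (D_{2m} + D_{3m}) - (D_0 + D_m) = u_0 - 2u_{2m} + u_{4m},
\]
and that the right side has absolute value less than $2/k$.
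\end{proof}

The next lemma consists of explicit cases of Liouville's inequality.

\begin{lemma}
\label{liouville}
For $m \geq 1$ we have $m\|m\tau\| > 1/3$ and $m\|m\sigma\| > 1/6$.  For
$m \geq 2$ we have
\[
m\|m\tau\| > \frac25, \qquad m\|m\sigma\| > \frac15, \qquad
m\|m\sqrt2\| > \frac{8}{25}, \qquad (m-1)\|m\rho\| > \frac13.
\]
\end{lemma}

\begin{proof}
Let $\alpha$ and $\alpha'$ be the irrational real roots of an integer
quadratic polynomial with leading coefficient $A > 0$ and discriminant
$\Delta$.  Let $p$ be the integer nearest to $m\alpha$, and let
$\varepsilon = \|m\alpha\|$.  Since $A(p - m\alpha)(p - m\alpha')$ is a
non-zero integer and $A|\alpha - \alpha'| = \sqrt\Delta$, we have
\begin{equation}
\label{norm}
1 \leq \varepsilon\,(m\sqrt\Delta + A\varepsilon).
\end{equation}
If $A = 1$, this gives $m\varepsilon \geq (\sqrt\Delta + 1/(2m))^{-1}$.
Applying it to $X^2 - 3X + 1$ and $X^2 - 2$, for which $\Delta = 5$ and
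$\Delta = 8$, we obtain the bounds for $\tau$ and $\sqrt2$.  The bounds for
$\sigma$ follow from $\|m\sigma\| \geq \|m\tau\|/2$.

The number $\rho$ is a root of $19X^2 - 9X + 1$, for which $\Delta = 5$.  If
$m \geq 6$ and $(m-1)\varepsilon \leq 1/3$, then the right side of
(\ref{norm}) is at most $2\sqrt5/5 + 19/225 < 1$, which is impossible.  For
$m = 2,3,4,5$, the values of $(m-1)\|m\rho\|$ exceed $0.35$, $0.93$, $0.86$,
and $0.43$, respectively.
\end{proof}

For the binary case we will also need a standard estimate for the gaps in an
orbit of a rotation.

\begin{lemma}
\label{gaps}
Let $\delta$ be real, let $a/b$ be a fraction in lowest terms with $b \geq 1$,
and let $N \geq b$ be an integer.  Put $\varepsilon = |b\delta - a|$ and
\[
g = \max\left(\varepsilon,\ \frac{1 - (N-2b+1)\varepsilon}{b}\right).
\]
For every real $z$ and either choice of sign, there exists an integer $n$ with
$0 \leq n < N$ and $\|z \pm n\delta\| \leq g/2$.
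\end{lemma}

\begin{proof}
By symmetry we may assume that $\delta = (a + \varepsilon)/b$.  For each
integer $j$, the indices $n \in \{0,\ldots,N-1\}$ with $na \equiv j \pmod b$
form a non-empty progression of difference $b$.  Its first term is at most
$b-1$ and its last term is at least $N-b$.  For these indices, list the real
numbers $(j + n\varepsilon)/b \equiv n\delta$ in order of increasing $n$, and
then concatenate the lists in order of increasing $j$.

The resulting sequence runs from $-\infty$ to $+\infty$.  Within a list each
step equals $\varepsilon$, and the step from one list to the next is at most
$(1 + (b-1)\varepsilon - (N-b)\varepsilon)/b$.  No step exceeds $g$, so every
real number lies within $g/2$ of some term.
\end{proof}

\section{Avoiding repetitions over three or more letters}

We begin with the alphabets for which Lemma~\ref{linear} applies to every
period.

\begin{theorem}
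\label{fourplus}
Every quadratic word of type $(4,\tau)$ is $3^+$-power-free, every quadratic
word of type $(5,\sqrt2)$ is $(5/2)^+$-power-free, and every quadratic word of
type $(6,\tau)$ is overlapfree.
\end{theorem}

\begin{proof}
Suppose that there is a repetition of period $m$ and excess $L$ whose exponent
exceeds the stated bound.  In each case we use Lemma~\ref{liouville} to
contradict Lemma~\ref{linear}(a).

Case 1: $k = 4$.  Here $L - 1 \geq 2m$, so $(L-1)\|m\tau\| > 2/3 > 2/k$.

Case 2: $k = 5$.  Here $L - 1 \geq (3m-1)/2$.  If $m = 1$, then
$(L-1)\|m\sqrt2\| \geq \sqrt2 - 1 > 2/5$.  If $m \geq 2$, then
$L - 1 \geq 5m/4$, so $(L-1)\|m\sqrt2\| > (5/4)(8/25) = 2/5$.

Case 3: $k = 6$.  Here $L - 1 \geq m$, so $(L-1)\|m\tau\| > 1/3 = 2/k$.
\end{proof}

\begin{theorem}
\label{shortsquares}
No quadratic word of type $(6,\rho)$ contains a square of period $m \geq 2$.
\end{theorem}

\begin{proof}
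By Lemma~\ref{linear}(a), such a square would give $(m-1)\|m\rho\| < 1/3$,
contrary to Lemma~\ref{liouville}.
\end{proof}

Over three letters there is one more possibility to exclude.

\begin{theorem}
\label{ternary}
Every quadratic word of type $(3,\sigma)$ is $4^+$-power-free.
\end{theorem}

\begin{proof}
Suppose that there is a repetition of period $m$ and excess $L = 3m+1$.

Case 1: $\|m\sigma\| \leq 1/3$.  Lemma~\ref{linear}(b) gives
$m\|m\sigma\| < 1/6$, contrary to Lemma~\ref{liouville}.

Case 2: $\|m\sigma\| > 1/3$.  Then $m \geq 2$, and $f = \{m\sigma\}$ lies in
$(1/3,2/3)$.  By (\ref{diff}), any two of the $D_n$ differ by less than $2/3$,
and each step $D_{n+1} - D_n$ equals $f$ or $f-1$.  Two consecutive steps
therefore cannot be equal.  So the steps alternate, and
\[
D_{n+2} - D_n = 2f - 1 = \langle m\tau \rangle \qquad (0 \leq n < L-2).
\]
Choose $i \in \{0,1\}$ so that $D_{i+1} - D_i$ has the same sign as $2f-1$.
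This step has absolute value greater than $1/2$.  Since $i + 2m + 1 \leq 3m$,
we obtain
\[
|D_{i+2m+1} - D_i| > 1/2 + m\|m\tau\| > 2/3,
\]
a contradiction.
\end{proof}

\section{Avoiding repetitions over two letters}

When $k = 2$, the inequality $|D_n| < 1/2$ excludes only one value of $D_n$
modulo $1$, and the preceding arguments fail.  We make up for this by also
considering the sums $u_n + u_{n+m}$.  If $D_n$ is close to $1/2$ modulo $1$,
then $u_n$ and $u_{n+m}$ lie near opposite ends of $[0,1/2)$, so their sum is
nearly determined.  But modulo $1$ the sum is a quadratic function of $n$, and
we shall find a progression on which it cannot be nearly constant.

\begin{theorem}
\label{binary}
Every quadratic word of type $(2,\sigma)$ is $6^+$-power-free.
\end{theorem}

\begin{proof}
Suppose that there is a repetition of period $m$ and excess $L = 5m+1$.  For
$0 \leq n < L$, put
\[
S_n = u_n + u_{n+m} - 1/2.
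\]
We use the identity
\begin{equation}
\label{maxid}
|z + z'| + |z - z'| = 2\max(|z|,|z'|).
\end{equation}
With $z = u_{n+m} - 1/4$ and $z' = u_n - 1/4$, it gives
\begin{equation}
\label{diamond}
|S_n| \leq 1/2 - |D_n| = \|D_n - 1/2\|.
\end{equation}
Since $w_n = w_{n+m}$, we also have
$S_n \equiv \theta_n + \theta_{n+m} - 1/2$.  The right side is a quadratic
polynomial in $n$ with leading coefficient $\sigma$.

Let $q$ be a positive integer, to be chosen later, and let
$e = \langle qm\sigma \rangle$ and $\eta = |e|$.  For $0 \leq n < L - 3q$,
define
\[
t_n = \langle D_n - 1/2 + 3e/2 \rangle,
\]
and note that $t_n \equiv t_0 + nm\sigma$.  Given such an $n$, write
$y_j = S_{n+jq}$ for $j = 0,1,2,3$.  By (\ref{diff}) and (\ref{diamond}),
\begin{equation}
\label{ybound}
|y_j| \leq |t_n + (j - 3/2)e|.
\end{equation}
Taking second differences of the quadratic polynomial, we get
\begin{equation}
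\label{second}
y_0 - 2y_1 + y_2 \equiv y_1 - 2y_2 + y_3 \equiv 2q^2\sigma = q^2\tau.
\end{equation}
These two facts keep $t_n$ away from $0$.

\begin{lemma}
\label{forbidden}
If $\eta < 1/6$ and $\|q^2\tau\| \geq \max(1/4,\ \eta + 1/6)$, then
\[
2|t_n| \geq \min(1/4,\ 1/3 - \eta) \qquad (0 \leq n < L - 3q).
\]
\end{lemma}

\begin{proof}
Let $s = 2|t_n|$, and suppose that $s < 1/4$ and $s + \eta < 1/3$.  By
(\ref{maxid}) and (\ref{ybound}),
\[
|y_0| + |y_3| \leq \max(s,3\eta) \qquad\text{and}\qquad
|y_1| + |y_2| \leq \max(s,\eta).
\]
Hence
\[
|y_0 - 3y_1 + 3y_2 - y_3| \leq \max(4s,\ 3s + 3\eta,\ 6\eta) < 1.
\]
The two second differences in (\ref{second}) are thus congruent and less than
$1$ apart, so they are equal.  Adding them, we find that
\[
2\|q^2\tau\| \leq |y_0 - y_1 - y_2 + y_3|
\leq \max(2s,\ s + 3\eta,\ 4\eta) < \max(1/2,\ 2\eta + 1/3),
\]
contrary to the hypothesis.
\end{proof}

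We return to the proof of the theorem.  Let $\delta = \|m\sigma\|$.  Four
small periods require separate treatment, and the last case covers all the
others.

Case 1: $m = 1$.  Any sum of consecutive terms of $D_0,\ldots,D_5$ is a
difference of two of the $u_n$, and so has absolute value less than $1/2$.  In
particular, two such sums differ by less than $1$.  Each step $D_{n+1} - D_n$
equals $\sigma$ or $\sigma - 1$; call a step of the second kind a \emph{drop}.
The drops divide $D_0,\ldots,D_5$ into increasing runs.

A run has at most four terms, since five terms $D_n,\ldots,D_{n+4}$ of one run
would give
\[
(D_{n+3} + D_{n+4}) - (D_n + D_{n+1}) = 6\sigma > 1.
\]
A run between two drops would begin below $\sigma - 1/2$ and end above
$1/2 - \sigma$.  Since $1 - 2\sigma > 3\sigma$, it would have at least five
terms.  So there is exactly one drop, say from $D_n$ to $D_{n+1}$, and each of
the two runs has at least two terms.  But then
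\[
(D_{n-1} + D_n) - (D_{n+1} + D_{n+2}) = 2 - 4\sigma > 1,
\]
a contradiction.

Case 2: $m = 2$.  The subword $w_0 \cdots w_{12}$ is constant or alternating.
Replacing $\beta$ by $\beta + 1/2$ changes exactly the letters in odd
positions.  Either way, some quadratic word of type $(2,\sigma)$ has seven
consecutive equal letters, contrary to Case~1.

Case 3: $m = 4$.  Here $L = 21$ and $\delta = 1 - 4\sigma$.  Apply
Lemma~\ref{gaps} with $a/b = 1/4$ and $N = 17$.  We have
$\varepsilon = 16\sigma - 3 = 0.0557\ldots$ and $g < 0.112$, so there exists
$n \leq 16$ with $\|D_n - 1/3\| < 0.056$.  Since $|D_n| < 1/2$, this means
that $0.27 < D_n < 0.39$.  Now $D_{n+4} \equiv D_n + \varepsilon$, and both
sides lie in $(-1/2,1/2)$, so they are equal.  Therefore
\[
u_{n+8} - u_n = D_n + D_{n+4} > 1/2,
\]
which is impossible.

Case 4: $m = 7$.  Here $L = 36$ and $\delta = 7\sigma - 1$.  Take $q = 3$, so
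that $\eta = 21\sigma - 4 = 0.0106\ldots$.  Apply Lemma~\ref{gaps} with
$a/b = 1/3$ and $N = 27$.  We have $\varepsilon = \eta$ and $g < 0.256$, so
$|t_n| < 0.128$ for some $n < 27$.  By (\ref{ybound}), both second differences
in (\ref{second}) have absolute value at most $4|t_n| + 3\eta < 0.55$.  They
are congruent to $9\tau = 3.437\ldots$, so both equal $0.437\ldots$.  Their
sum thus exceeds $0.87$, whereas (\ref{ybound}) gives
\[
|y_0 - y_1 - y_2 + y_3| \leq 4|t_n| + 4\eta < 0.56.
\]

Case 5: $m \geq 3$ and $m \notin \{4,7\}$.  Since $\delta$ is irrational, it
lies in one of the intervals in the following table.  Choose $q$ and $a/b$
from the corresponding row.
\[
\begin{array}{c|c|c|c}
\delta & q & a/b & \|q^2\tau\| \\ \hline
(0,\ 1/6)       & 1 & 0/1 & 0.381\ldots \\
(1/6,\ 7/30)    & 5 & 1/5 & 0.450\ldots \\
(7/30,\ 13/48)  & 8 & 1/4 & 0.445\ldots \\
(13/48,\ 5/18)  & 7 & 2/7 & 0.283\ldots \\
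(5/18,\ 7/18)   & 3 & 1/3 & 0.437\ldots \\
(7/18,\ 5/12)   & 5 & 2/5 & 0.450\ldots \\
(5/12,\ 1/2)    & 2 & 1/2 & 0.472\ldots
\end{array}
\]
In every row $b$ divides $q$ and $0 < \eta = q|\delta - a/b| < 1/6$.  When
$q = 7$ we have the stronger bound $\eta < 5/48$, so that
$\eta + 1/6 < 13/48 < 0.283$.  The hypotheses of Lemma~\ref{forbidden}
therefore hold in every row.

Put
\[
N = L - 3q, \qquad M = N - 2b + 1 = 5m + 2 - 3q - 2b, \qquad
h = \frac1b - \frac{M\eta}{q}.
\]
We claim that
\begin{equation}
\label{goal}
M \geq 0 \qquad\text{and}\qquad h < \min(1/4,\ 1/3 - \eta).
\end{equation}
Granting this, we have $N \geq b$, and Lemma~\ref{gaps} applies with
$\varepsilon = b\eta/q$ and $g = \max(\varepsilon,h)$.  Since
$\varepsilon \leq \eta < 1/6$, it yields an $n < N$ with
\[
2|t_n| \leq g < \min(1/4,\ 1/3 - \eta),
\]
contradicting Lemma~\ref{forbidden}.

It remains to prove (\ref{goal}).  For the periods $m \leq 10$ in this case,
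the rounded values of $\delta$ and the choices of $q$ are as follows.
\[
\begin{array}{c|cccccc}
m      & 3     & 5     & 6     & 8     & 9     & 10 \\ \hline
\delta & 0.427 & 0.045 & 0.146 & 0.472 & 0.281 & 0.090 \\
q      & 2     & 1     & 1     & 2     & 3     & 1
\end{array}
\]
The lower bounds for $\eta$ in terms of $m$ below come from
Lemma~\ref{liouville}.
\begin{itemize}
\item If $q = 1$, then $M = 5m - 3$ and $\eta > 1/(5m)$.  Hence
$h < 3/(5m) < 1/4$ and $h + \eta = 1 - (5m-4)\eta < 4/(5m) < 1/3$.

\item If $q = 2$, then $M = 5m - 8$ and $\eta = \|m\tau\| > 2/(5m)$.  Hence
$h < 8/(5m) - 1/2 \leq 1/30$, which suffices.

\item If $q = 3$, then $m = 9$ or $m \geq 11$, and $M = 5m - 13 > 3$.  Hence
$h < 1/3 - \eta$.  To get $h < 1/4$ we need $M\eta > 1/4$.  For $m = 9$ this
follows from $\eta = 0.156\ldots$.  For $m \geq 11$ we have
$M\eta > (5m-13)/(15m) \geq 42/165 > 1/4$.

\item If $q \in \{5,7,8\}$, then $m \geq 11$, so $M \geq 22 > q$.  Since
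$b \geq 4$, we get $h < 1/4 - \eta$.
\end{itemize}
This establishes (\ref{goal}) and completes the proof.
\end{proof}

The exponent $6$ does occur in words of type $(2,\sigma)$.  For
$\theta_n = \sigma n(n-1)/2 - 0.243\,n + 0.31$ we have
$w_0 \cdots w_5 = 000000$.

\section{Avoiding repetitions in Euclidean spaces}

Let $E$ be a real inner product space.  Define the spherical $k$-coloring
$c_{k,\alpha}$ of $E$ by
\[
c_{k,\alpha}(x) = \left\lfloor \frac{k\alpha}{2}\,|x|^2 \right\rfloor \bmod k.
\]

\begin{proposition}
\label{lines}
Every line of $c_{k,\alpha}$ is a quadratic word of type $(k,\alpha)$.
\end{proposition}

\begin{proof}
If $|v| = 1$, then
\[
\frac{\alpha}{2}\,|x + nv|^2 =
\frac{\alpha}{2}\,n^2 + \alpha (x \cdot v)\,n + \frac{\alpha}{2}\,|x|^2.
\qedhere
\]
\end{proof}

Combining Proposition~\ref{lines} with Theorems~\ref{fourplus},
\ref{ternary}, and~\ref{binary}, we obtain our main result.

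\begin{theorem}
\label{main}
In every real inner product space, and in particular in $\R^d$ for every $d$,
every line of the $2$-coloring
\[
x \mapsto \left\lfloor \frac{3-\sqrt5}{4}\,|x|^2 \right\rfloor \bmod 2
\]
is $6^+$-power-free.  Moreover, every line of $c_{3,\sigma}$ is
$4^+$-power-free, every line of $c_{4,\tau}$ is $3^+$-power-free, every line
of $c_{5,\sqrt2}$ is $(5/2)^+$-power-free, and every line of $c_{6,\tau}$ is
overlapfree.
\end{theorem}

The last exponent is optimal for every fixed number of colors $k \geq 6$.
Indeed, if $d \geq k$, then any $k$-coloring of $\R^d$ gives the same color to
two vertices of a regular unit simplex, and so some line contains a square.
For two colors, Hoff, Hu, and Liu \cite{HHL26} proved that every coloring of
$\R^4$ has four collinear points of one color at unit spacing.  The best
possible exponent for two colors therefore lies between $4$ and $6$ for every
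$d \geq 4$.  We do not know whether the exponents $6$, $4$, $3$, and $5/2$ are
optimal in high dimensions.

Next we consider squares.  Let $\pi(\R^d)$ be the least number of colors in a
coloring of $\R^d$ all of whose lines are squarefree.  Let $\chi(\R^d)$ be the
least number of colors in a \emph{proper} coloring of $\R^d$, that is, one in
which points at distance $1$ have different colors.

\begin{theorem}
\label{chromatic}
For every $d \geq 1$ we have
$\chi(\R^d) \leq \pi(\R^d) \leq 6\,\chi(\R^d)$.
\end{theorem}

\begin{proof}
A coloring is proper exactly when none of its lines contains a square of
period $1$.  This gives the lower bound.  For the upper bound, let $c$ be a
proper coloring with $\chi(\R^d)$ colors, and color $x$ by the pair
$(c(x), c_{6,\rho}(x))$.  The first coordinate excludes squares of period $1$.
By Proposition~\ref{lines} and Theorem~\ref{shortsquares}, the second excludes
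all other squares.
\end{proof}

In the plane, the bound $\pi(\R^2) \leq 18$ of \cite{WW16} is better.  In high
dimensions, Theorem~\ref{chromatic} shows that the two numbers have the same
order of growth.  For example, the bound
$\chi(\R^d) \leq (3\sqrt3/2 + o(1))^d$ of Hoffman \cite{Hof26} (see also
Davies \cite{Dav26}) holds for $\pi(\R^d)$ as well.

\section{Avoiding patterns in Euclidean spaces}

A \emph{pattern} is a non-empty finite word $p$, whose letters are called
\emph{variables}.  A word \emph{contains} $p$ if it has a subword
$\varphi(p)$, where $\varphi$ is a morphism sending each variable to a
non-empty word.  We call $p$ \emph{uniformly avoidable} if there exists $k$
such that every $\R^d$ has a $k$-coloring in which no line contains $p$.  Thus
$XXX$ is uniformly avoidable and $XX$ is not.

A pattern is \emph{doubled} if each of its variables occurs at least twice.  A
\emph{mirror pattern} is one of the form
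\[
X_1 X_2 \cdots X_t X_t \cdots X_2 X_1,
\]
where $X_1,\ldots,X_t$ are distinct.  The following is the case of a single
reflection in K\v{r}\'{\i}\v{z}'s theorem on solvable groups of isometries
\cite{Kri91}.  We include his argument for this case, as it is short.

\begin{theorem}[K\v{r}\'{\i}\v{z}]
\label{kriz}
No mirror pattern is uniformly avoidable.
\end{theorem}

\begin{proof}
Let $F = \{\pm 1/2, \pm 3/2, \ldots, \pm(t - 1/2)\} \subset \R$.  For
$0 \leq j \leq t$, call a coloring of $F^n$ \emph{$j$-symmetric} if the color
of a point is unchanged whenever a coordinate of absolute value less than $j$
is negated.  Let $P(j,n)$ be the following statement: for every $k$ there is a
finite Euclidean set $Y$ such that every $k$-coloring of $Y$ is $j$-symmetric
on some isometric copy of $F^n$.  The statement $P(0,1)$ is trivial, and
$P(t,1)$ implies the theorem.  We assume $P(j,1)$ for some $j < t$ and deduce
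$P(j+1,1)$.

First we prove $P(j,n)$ by induction on $n$.  Take $Y_1$ from $P(j,n-1)$ with
$k^{|F|}$ colors, and $Y_2$ from $P(j,1)$ with $k^{|Y_1|}$ colors.  Given a
$k$-coloring $c$ of $Y_1 \times Y_2$, color each $y \in Y_2$ by the function
$c(\cdot,y)$, and find a $j$-symmetric copy $F_2$ of $F$.  Then color each
$y \in Y_1$ by the restriction of $c(y,\cdot)$ to $F_2$, and find a
$j$-symmetric copy $F_1$ of $F^{n-1}$.  The coloring $c$ is $j$-symmetric on
$F_1 \times F_2$.

Now consider a $j$-symmetric $k$-coloring of $F^{k+1}$, and let
$z_0 = j + 1/2$.  There are $k+1$ points having one coordinate equal to $-z_0$
and all others equal to $z_0$.  Two of them have the same color, say those
with $-z_0$ in the first and in the second coordinate.  The map
\[
z \mapsto (z,-z,z_0,\ldots,z_0)
\]
multiplies distances by $\sqrt2$ and induces a $(j+1)$-symmetric coloring of
$F$.  So the set $Y$ from $P(j,k+1)$, scaled by $1/\sqrt2$, satisfies
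$P(j+1,1)$ for $k$ colors.
\end{proof}

Among doubled patterns there are no other exceptions.

\begin{theorem}
\label{doubled}
A doubled pattern is uniformly avoidable if and only if it is not a mirror
pattern.  If it is uniformly avoidable and has length $\ell$, then $6\ell^4$
colors suffice.
\end{theorem}

\begin{proof}
Let $p$ be a doubled pattern of length $\ell$, and let $k = 6\ell^4$.  By
Theorem~\ref{kriz} and Proposition~\ref{lines}, it is enough to show that if a
quadratic word ${\bf w}$ of type $(k,\tau)$ has a subword $\varphi(p)$, then
$p$ is a mirror pattern.

Let $B$ be the greatest length of the image of a variable of $p$.  Two
occurrences of that variable give a repetition of excess $B$ and period
$m \leq \ell B$.  If $B \geq 2$, then Lemmas~\ref{linear}(a)
and~\ref{liouville} give
\[
\frac2k > (B-1)\|m\tau\| > \frac{B-1}{3\ell B} \geq \frac{1}{6\ell},
\]
which is false because $\ell \geq 2$.  So $B = 1$, and we may assume that
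$\varphi(p) = w_0 \cdots w_{\ell-1}$.

Let $i < j$ be positions of $p$ holding the same variable, and let $i' < j'$
be another such pair.  Then $\|\theta_j - \theta_i\| < 1/k$ and
$\|\theta_{j'} - \theta_{i'}\| < 1/k$.  Eliminating $\beta$, we have
\[
(j'-i')(\theta_j - \theta_i) - (j-i)(\theta_{j'} - \theta_{i'}) = R\tau,
\]
where
\[
R = \tfrac12 (j-i)(j'-i')(i+j-i'-j').
\]
The three factors cannot all be odd, so $R$ is an integer.  Also
$|R| \leq \ell^3$ and $\|R\tau\| < 2\ell/k = 1/(3\ell^3)$.  By
Lemma~\ref{liouville} this forces $R = 0$, that is, $i + j = i' + j'$.

All pairs of positions holding the same variable therefore have the same sum,
and so every variable occurs exactly twice.  The common sum is at most
$\ell - 1$, since position $0$ belongs to a pair.  It is at least $\ell - 1$,
since position $\ell - 1$ belongs to a pair.  Hence $p$ is a mirror pattern.
\end{proof}

The usual halving argument for long patterns (see \cite{BEM79}) now gives a
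condition on length alone.

\begin{corollary}
Every pattern with at most $t$ variables and length at least $3 \cdot 2^{t-1}$
is uniformly avoidable.
\end{corollary}

\begin{proof}
We use induction on $t$.  The pattern has length greater than $2t$, so it is
not a mirror pattern.  If it is doubled, as it must be when $t = 1$, then
Theorem~\ref{doubled} applies.  Otherwise some variable occurs only once.  On
one side of that occurrence lies a subword with at most $t-1$ variables and
length at least $3 \cdot 2^{t-2}$.  This subword is uniformly avoidable, and
hence so is the whole pattern.
\end{proof}

We leave open the classification of the uniformly avoidable patterns that are
not doubled.

\begin{thebibliography}{99}

\bibitem{BGR23}
K. Barsse, D. Gon\c{c}alves, M. Rosenfeld, Nonrepetitive colorings of $\R^d$,
in \emph{Proc.\ EUROCOMB'23}, 2023, pp.\ 114--119.

\bibitem{BEM79}
D. R. Bean, A. Ehrenfeucht, G. F. McNulty, Avoidable patterns in strings of
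symbols, \emph{Pacific J. Math.} \textbf{85} (1979), 261--294.

\bibitem{BD08}
M. Boshernitzan, D. Damanik, Pinned repetitions in symbolic flows: preliminary
results, arXiv:0808.2200, 2008.

\bibitem{Car88}
A. Carpi, Multidimensional unrepetitive configurations,
\emph{Theoret.\ Comput.\ Sci.} \textbf{56} (1988), 233--241.

\bibitem{CW23}
D. Conlon, Y.-H. Wu, More on lines in Euclidean Ramsey theory,
\emph{C. R. Math.\ Acad.\ Sci.\ Paris} \textbf{361} (2023), 897--901.

\bibitem{CMY24}
G. Currier, K. Moore, C. H. Yip, Avoiding short progressions in Euclidean
Ramsey theory, arXiv:2404.19233, 2024.

\bibitem{Dav26}
J. Davies, Colouring Euclidean spaces, arXiv:2612.00608, 2026.

\bibitem{DGN20}
M. D\k{e}bski, J. Grytczuk, B. Nayar, U. Pastwa, J. Sok\'o\l, M. Tuczy\'nski,
P. Wenus, K. W\k{e}sek, Avoiding multiple repetitions in Euclidean spaces,
\emph{SIAM J. Discrete Math.} \textbf{34} (2020), 40--52.

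\bibitem{EGM73}
P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer,
E. G. Straus, Euclidean Ramsey theorems I, \emph{J. Combin.\ Theory Ser.\ A}
\textbf{14} (1973), 341--363.

\bibitem{GKZ16}
J. Grytczuk, K. Kosi\'nski, M. Zmarz, Nonrepetitive colorings of line
arrangements, \emph{European J. Combin.} \textbf{51} (2016), 275--279.

\bibitem{HHL26}
R. Hoff, G. Hu, Y. Liu, Euclidean Ramsey theory for lines and finite
configurations, arXiv:2611.14131, 2026.

\bibitem{Hof26}
I. Hoffman, An upper bound of $(3\sqrt3/2 + o(1))^d$ for the chromatic number
of Euclidean space, preprint, 2026, doi:10.5281/zenodo.22838283.

\bibitem{Kri91}
I. K\v{r}\'{\i}\v{z}, Permutation groups in Euclidean Ramsey theory,
\emph{Proc.\ Amer.\ Math.\ Soc.} \textbf{112} (1991), 899--907.

\bibitem{Thu06}
A. Thue, \"Uber unendliche Zeichenreihen, \emph{Norske Vid.\ Selsk.\ Skr.\ I
Mat.-Nat.\ Kl.} \textbf{7} (1906), 1--22.

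\bibitem{WW16}
P. Wenus, K. W\k{e}sek, Nonrepetitive and pattern-free colorings of the plane,
\emph{European J. Combin.} \textbf{54} (2016), 21--34.

\end{thebibliography}

\end{document}
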